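\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{xspace}
\usepackage[noend]{algorithmic}
\usepackage[compact]{titlesec}

\newcommand{\osd}{{\sc osd}\xspace}
\newcommand{\ns}{{\sc ns}\xspace}
\newcommand{\opt}{\ensuremath{\mathtt{opt}}\xspace}
\newcommand{\alg}{\ensuremath{\mathtt{alg}}\xspace}
\newcommand{\sweep}{\textup{\textbf{Sweep}}\xspace}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Service with Delay via Nested Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em online service with delay}, a server moves in an $n$-point metric space to serve requests that accumulate penalties while they wait. Azar, Ganesh, Ge, and Panigrahi (STOC 2017) introduced this problem and gave a randomized $O(\log^4 n)$-competitive algorithm.

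We give a short, self-contained proof of their theorem, in the stronger form due to Touitou (STOC 2023): a deterministic algorithm achieves ratio $O(\log n)$. Our algorithm keeps a stack of budgets, each half of the one below it. When a budget proves too small, the algorithm passes the unserved requests down the stack. Each such failure forces the offline solution to spend that budget, and failures of equal budgets are charged to disjoint time intervals. The proof needs no tree embedding, no counters, and no potential function that tracks the offline server.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a server in a metric space with $n$ points. Requests appear at these points over time, and each comes with a non-decreasing function that gives its penalty for being served late. The server serves a request by visiting its location. It pays the distance that it travels and the penalties of all requests. This is the {\em online service with delay} (\osd) problem of Azar, Ganesh, Ge, and Panigrahi~\cite{AGGP}, whose main theorem is that it admits a randomized $O(\log^4 n)$-competitive algorithm. The ratio was later improved to $O(\log^2 n)$ by Azar and Touitou~\cite{AT19}, and to a deterministic $O(\log n)$ by Touitou~\cite{Tou23}.

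Our contribution is a simple proof of the last of these bounds, and hence of all three.

\begin{theorem}
\label{thm:osd}
There is a deterministic algorithm for the \osd problem whose competitive ratio is $O(\log n)$ on every metric space with $n\ge 2$ points.
\end{theorem}

The bound holds without an additive constant, and the algorithm can be implemented in polynomial time.

An example from~\cite{AGGP} shows where the difficulty lies. Take a star with one long edge and many short ones. A stream of urgent requests keeps recalling the server to the end of the long edge, while the other leaves hold requests with staggered deadlines. An algorithm that responds only to penalties already incurred crosses the long edge for every deadline. An offline solution clears all the short edges in one trip. So the algorithm must serve requests early, and it must decide how much to spend on doing so. It must also decide where to wait, since the offline server need not stay in one place. We make both decisions with a single stack, and call the result the {\em nested service algorithm} (\ns algorithm).

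\smallskip\noindent
{\bf Open Problems.}
We match the best known ratio for general metrics but do not improve it, and the existence of an $O(1)$-competitive algorithm remains open. Our argument bypasses hierarchically separated trees (HSTs). It therefore does not reprove the $O(h^3)$ bound for HSTs of depth $h$ through which~\cite{AGGP} reach their main theorem, and it does not treat their extension to $k$ servers. It would be interesting to simplify these as well.

\smallskip
Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:extensions} covers penalty functions with jumps, such as deadlines, and the running time.

\subsection{Our Techniques}

{\bf Time Forwarding.}
Suppose the server has a set of pending requests and a budget $L$. Among all tours of length $O(L)$, it walks the one that most postpones the moment when the remaining requests have accrued a further penalty of $L$. It then sets an alarm for that moment. Until the alarm, these requests are cheap. If the alarm rings, then no short tour could have kept them cheap. Looking ahead in this manner is the time forwarding of~\cite{AGGP}, in the prize-collecting form of~\cite{AT20,Tou23}.

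\smallskip\noindent
{\bf Nesting.}
The new ingredient is the schedule of these tours. While the server waits on a budget $L$, it entrusts newly arrived requests to a budget $L/2$, and so on recursively. When an alarm rings, its budget has {\em failed}. That budget and all smaller ones are discarded, and their requests go to the next larger budget. As a result, a budget only handles requests released during its own lifetime, and equal budgets have disjoint lifetimes. Every failure can then be charged to the offline solution within one time interval.

\smallskip\noindent
{\bf Locating the Server.}
Before opening a new budget, the server lets the new requests accrue some penalty and moves to their weighted median. The offline solution either pays a constant fraction of this penalty, moves a long way, or comes close to the median. This takes the place of the potential function used in earlier proofs.

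\subsection{Related Work}

{\bf Earlier Proofs.}
The proof in~\cite{AGGP} embeds the metric in a random HST, keeps a counter on every edge, forwards time recursively down the tree, and analyzes the result with charging trees. Azar and Touitou~\cite{AT19} also use HSTs and counters, and build a preflow for the analysis. Both proofs use a potential function for the distance between the online and offline servers.

The closest work is that of Touitou~\cite{Tou23}, which builds on a framework for network design with delay~\cite{AT20}. It maintains a level and an investment for each request, adjusts levels by the distance to the server, and distinguishes primary from certified services. Its analysis combines the distance potential with charging to space-time cylinders, which must be shown to be disjoint, and which are then perforated to remove the dependence on the aspect ratio. With nesting, disjointness is immediate and this machinery is not needed.

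\smallskip\noindent
{\bf Ideas Used Here.}
Besides time forwarding, we take from~\cite{AT20,Tou23} the promotion of unserved requests to geometrically larger budgets, which also resembles the logarithmic method of Bentley and Saxe~\cite{BS80}. Disregarding lengths below $L/n$ at budget $L$ is a standard device, and has counterparts in both papers. Moving the server to a small ball that holds much of the delay appears in~\cite{Tou23}. The median that we use is the metric median of Nemirovsky and Yudin~\cite{NY83}, in the form given by Hsu and Sabato~\cite{HS16}.

\smallskip\noindent
{\bf Other Variants.}
The problem has been studied on a line~\cite{BKS18}, with unknown future penalties~\cite{Tou25}, and with only the maximum delay of each batch being charged~\cite{LRLT26}. In multi-level aggregation, every service starts from the root of a fixed tree. For that problem, Ahmadian {\em et al.}~\cite{ACKPZ26} recently obtained a ratio linear in the depth by dual fitting.

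\section{Nested Service Algorithm}
\label{sec:algo}

Let $(M,d)$ be the metric space and $\delta$ its smallest positive distance. The server starts at $x_0$ at time $0$ and moves instantaneously. There are finitely many requests. A request $q$ is revealed at its release time $r_q$, together with its location and a non-decreasing function $c_q$ with values in $[0,\infty]$. Serving it at time $t\ge r_q$ costs $c_q(t)$, and never serving it costs $\lim_{t\to\infty}c_q(t)$. We say that $q$ {\em accrues} $c_q(t)-c_q(s)$ during $[s,t]$. Since every solution pays $c_q(r_q)$, we may assume $c_q(r_q)=0$. Until Section~\ref{sec:extensions}, we also assume that $c_q$ is continuous.

\smallskip\noindent
{\em A {\bf frame} has a {\bf budget} $L$ and a {\bf center} $y\in M$. It also holds sets of requests, called {\bf batches}, each with an {\bf alarm} time.}

\smallskip\noindent
The algorithm keeps a stack of frames, in which each budget is half of the one below it. Initially the budgets are $2^J\delta,\dots,2\delta,\delta$ from bottom to top, where $2^J\delta\ge n\cdot\diam(M)$. These initial frames are centered at $x_0$ and hold no batches. As in~\cite{AGGP}, waiting phases alternate with instantaneous serving phases. Fig.~\ref{fig:alg} gives a summary.

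\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{algorithmic}[1]
\LOOP
\STATE Let $L$ and $y$ be the budget and center of the top frame.
\STATE Wait at $y$ until the fresh requests have accrued $2L$, or an alarm is due.
\IF{an alarm is due}
\STATE The frame that holds it fails.
\ELSIF{the median $z$ of the fresh requests has $d(y,z)>6L$}
\STATE The top frame fails.
\ELSE
\STATE Push a frame with budget $L/2$ and center $z$, move to $z$, and \sweep the fresh requests.
\ENDIF
\IF{a frame has failed}
\STATE Pop it and all frames above it, and return to the center of the new top frame.
\STATE \sweep the pending requests that are fresh or were held by a popped frame.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{minipage}}
\caption{The \ns algorithm}
\label{fig:alg}
\end{figure}

\subsection{Waiting Phase}

The server waits at the center of the top frame. Requests released at that point are served at once.

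\smallskip\noindent
{\em The other requests released during the current waiting phase are called {\bf fresh}.}

\smallskip\noindent
Let $L$ be the top budget. The phase ends as soon as the fresh requests have accrued a total of $2L$ since their release, or an alarm of some frame on the stack is due. A waiting phase may have length zero.

\subsection{Serving Phase}

We use two subroutines. The first selects a new center.

\smallskip\noindent
{\em Weight each fresh request by the penalty it has accrued. Among the closed balls that are centered at fresh requests and contain at least half of the total weight, take one of smallest radius. Its center is the {\bf median}.}

\begin{lemma}
\label{lma:median}
If a set $S\subseteq M$ contains more than half of the weight, then the median $z$ satisfies $d(z,S)\le\diam(S)$.
\end{lemma}
\begin{proof}
The ball of radius $\diam(S)$ around a fresh request in $S$ contains $S$. So the chosen ball has radius at most $\diam(S)$. It contains at least half of the weight, and therefore meets $S$.
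\end{proof}

The second subroutine serves requests. A {\em tour from $y$} is a closed walk through $y$, possibly of length zero. It {\em misses} the requests whose locations it does not visit. Let the current time be $s$, and let the top frame have budget $L$ and center $y$.

\smallskip\noindent
{\em {\bf Sweep}$(R)$. For each tour $T$ from $y$ of length at most $8L$, let $\tau(T)$ be the first time at which the requests of $R$ missed by $T$ will have accrued a total of $L$ since time $s$. Put $\tau(T)=\infty$ if there is no such time. Walk a tour that maximizes $\tau(T)$, and give $R$ to the top frame as a batch with alarm $\tau=\max_T\tau(T)$.}

\smallskip\noindent
The next lemma is immediate from this definition, and is all that we use about it.

\begin{lemma}
\label{lma:sweep}
\sweep$(R)$ has the following properties.
\begin{enumerate}\itemsep0pt
\item[(i)] The tour walked has length at most $8L$, and the requests of $R$ that it misses accrue at most $L$ during $[s,\tau]$.
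\item[(ii)] If $\tau<\infty$, then for every tour from $y$ of length at most $8L$, the requests of $R$ that it misses accrue at least $L$ during $[s,\tau]$.
\end{enumerate}
\end{lemma}

We can now specify the serving phase. If an alarm is due, the frame that holds it {\bf fails}, with ties broken arbitrarily. Otherwise, let $z$ be the median, and let the top frame have budget $L$ and center $y$. If $d(y,z)>6L$, the top frame fails. If $d(y,z)\le 6L$, we push a frame with budget $L/2$ and center $z$, move the server to $z$, and sweep the fresh requests.

When a frame fails, we pop it and all frames above it, and discard their batches and alarms. The server retraces the centers of these frames to the center of the new top frame. It then performs one sweep, on all pending requests that are fresh or were in a discarded batch. Thus, during a waiting phase, every pending request is either fresh or in a batch whose alarm has not passed.

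The bottom frame never fails: every median is within its reach, and its alarms are infinite by Lemma~\ref{lma:sweep}(ii), since it can afford a tour of all of $M$. Each push needs a new fresh request and each failure pops a frame, so there are finitely many phases.

\section{Competitive Ratio of Nested Service Algorithm}
\label{sec:analysis}

Let $F$ be the sum of the budgets of all frames that fail. This does not include frames that are popped only because a frame below them failed. We first bound the cost \alg of the algorithm in terms of $F$.

\begin{lemma}
\label{lma:alg}
$\alg\le 37\delta+94F$.
\end{lemma}
\begin{proof}
A sweep with budget $L$ accounts for at most $9L$ by Lemma~\ref{lma:sweep}(i). This covers its tour and all penalties that the algorithm pays on the batch until the batch is discarded. We assign all costs as follows.
\begin{itemize}\itemsep0pt
\item Pushing a frame of budget $L$ accounts for at most $37L$. This is $4L$ for the fresh requests in the preceding waiting phase, $12L$ for moving to the new center, $12L$ for retracing this move later, and $9L$ for the sweep.
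\item The failure of a frame of budget $L$ accounts for at most $20L$. This is $2L$ for the fresh requests in the preceding waiting phase, and $18L$ for the sweep with budget $2L$.
\item In the last waiting phase, the fresh requests accrue at most $2\lambda$, where $\lambda$ is the final top budget.
\end{itemize}
Let $A$ be the sum of the budgets of all pushed frames. The top budget starts at $\delta$. It drops by $L$ when a frame of budget $L$ is pushed, and rises by at most $2L$ when a frame of budget $L$ fails. Hence $A+\lambda\le\delta+2F$, and
\[
\alg\le 37A+2\lambda+20F\le 37\delta+94F.\qedhere
\]
\end{proof}

It remains to bound $F$. Fix any offline solution \opt, and write \opt also for its cost. Its movement is a sequence of {\em steps} between points of $M$. Let $P$ be a frame of budget $L$ that fails.

\smallskip\noindent
{\em The {\bf lifetime} of $P$ is the interval $[a,b)$, where $b$ is the time of its failure and $a$ is the start of the waiting phase that ended with its push. For an initial frame, $a=0$.}

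\smallskip\noindent
{\em The {\bf moving charge} $\mu(P)$ is the sum of $\min(\ell,L)$ over all steps of length $\ell\ge L/n$ that \opt makes during the lifetime of $P$.}

\smallskip\noindent
{\em The {\bf waiting charge} $\omega(P)$ is the penalty that \opt pays on
\begin{itemize}\itemsep0pt
\item the fresh requests, during the waiting phase that ended with the push of $P$ (if $P$ is not initial);
\item the fresh requests, during the waiting phase that ended with the failure of $P$ (if a distant median caused it); and
\item each batch of $P$, between its sweep and time $b$.
\end{itemize}}

\noindent
All requests named in this definition are released at time $a$ or later. Indeed, a frame receives only fresh requests and requests from frames above it.

\begin{lemma}[Main Lemma]
\label{lma:main}
If a frame $P$ of budget $L$ fails, then $\mu(P)+\omega(P)\ge L$.
\end{lemma}
\begin{proof}
Suppose that $\mu(P)<L$ and $\omega(P)<L$. Let $S$ be the set of points that \opt's server occupies during $[a,b)$, including its position before any step at time $a$.

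Since $\mu(P)<L$, no step in $[a,b)$ has length $L$ or more, and the steps of length at least $L/n$ have total length less than $L$. The steps in $[a,b)$ connect $S$, so we can choose a spanning tree of $S$ among them. It has fewer than $n$ edges, so its edges shorter than $L/n$ also have total length less than $L$. Thus the tree has length less than $2L$, and in particular $\diam(S)<2L$.

A request that is released at time $a$ or later and lies outside $S$ is not served by \opt before time $b$. Since $\omega(P)<L$, we conclude:
\begin{equation}
\label{eq:outside}
\text{in each waiting phase or batch counted in $\omega(P)$, the requests outside $S$ accrue less than $L$.}
\end{equation}

Let $y$ be the center of $P$. We claim that $d(y,S)<2L$. If $P$ is initial, then $y=x_0\in S$. Otherwise, $y$ is the median of fresh requests of total weight $4L$. By~\eqref{eq:outside}, more than half of this weight lies in $S$, and Lemma~\ref{lma:median} gives the claim. We now consider the two ways in which $P$ can fail.

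\smallskip\noindent
{\bf Case 1.} {\em An alarm of $P$ is due at time $b$.}
Join $y$ to the tree by an edge of length less than $2L$, and traverse every edge twice. This is a tour from $y$ of length less than $8L$ that visits all of $S$. By Lemma~\ref{lma:sweep}(ii), the requests of the batch that it misses accrue at least $L$ between the sweep and time $b$. They lie outside $S$, contradicting~\eqref{eq:outside}.

\smallskip\noindent
{\bf Case 2.} {\em The median $z$ at time $b$ has $d(y,z)>6L$.}
The fresh requests have total weight $2L$. By~\eqref{eq:outside}, more than half of it lies in $S$, so $d(z,S)<2L$ by Lemma~\ref{lma:median}. Then $d(y,z)\le d(y,S)+\diam(S)+d(z,S)<6L$, a contradiction.
\end{proof}

Next, we check that no cost of \opt is charged too often.

\begin{lemma}
\label{lma:sum}
Summed over all frames that fail, the waiting charges are at most the total penalty of \opt, and the moving charges are at most $\lceil\log_2 n\rceil+2$ times the distance traveled by \opt.
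\end{lemma}
\begin{proof}
Each waiting phase is counted for at most one frame, and so is each batch. A request is fresh during one waiting phase, and afterwards enters a new batch only when its previous batch is discarded. So it is counted over non-overlapping time intervals, which proves the first claim.

A frame of budget $L$ is pushed only after a waiting phase during which the stack had no frame of budget $L$. Hence frames of equal budget have disjoint lifetimes, and each step of \opt is charged at most once per budget. Consider a step of length $\ell$, and recall that all budgets have the form $2^j\delta$ with $j\in\mathbb Z$. The budgets $L\le\ell$ charge it at most $2\ell$ in total. At most $\lceil\log_2 n\rceil$ budgets lie in $(\ell,n\ell]$, and each charges it at most $\ell$. Larger budgets do not charge it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osd}]
Lemmas~\ref{lma:main} and~\ref{lma:sum} give $F\le(\lceil\log_2 n\rceil+2)\cdot\opt$. If $\opt\ge\delta$, then Lemma~\ref{lma:alg} yields
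\[
\alg\le\left(94\lceil\log_2 n\rceil+225\right)\cdot\opt.
\]
If $\opt<\delta$, then \opt never moves, and the requests away from $x_0$ accrue less than $\delta$ over all time. In this case the first waiting phase never ends, and $\alg\le\opt$.
\end{proof}

\noindent
{\em Remark:} The analysis uses $n$ only as a bound on $|S|$. We may assume that \opt visits only $x_0$ and locations of requests. So the same algorithm is $O(\log\min\{n,m+1\})$-competitive on inputs with $m$ requests, which recovers the refined bound of~\cite{Tou23}.

\section{Extensions}
\label{sec:extensions}

\subsection{General Penalty Functions}

Penalty functions may have jumps, including jumps to infinity. We use the convention that serving a request at the moment of a jump avoids the jump, as with a deadline. That is, $c_q$ is left-continuous.\footnote{Some such convention is necessary, even on two points. Suppose a request must be served strictly before time $1$. Once the algorithm has served it with probability at least $1/2$, the adversary recalls the server to the other point with an urgent request, and then issues the first request again. This can be repeated any number of times before time $1$, while an offline solution makes one trip.}

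Replace each instant $t$ by the segment $\{t\}\times[0,1]$, and order the pairs $(t,u)$ lexicographically. Release $q$ at $(r_q,0)$, and let its penalty rise continuously from $c_q(t)$ to the right limit $c_q(t^+)$ along each segment. The penalties are continuous on this new time line. Sections~\ref{sec:algo} and~\ref{sec:analysis} use only the order of times and the fact that a continuous non-decreasing function attains a threshold at a first time if it reaches it at all. Both remain available.

We run the \ns algorithm on the new time line, and perform all its actions in $\{t\}\times[0,1]$ at real time $t$. This is an online algorithm, and its real cost is at most its simulated cost. An offline solution keeps its cost by acting at the times $(t,0)$. So Theorem~\ref{thm:osd} holds for these penalty functions too.

If penalties are unbounded, the algorithm eventually serves every request, since its cost is finite. One may instead require that all requests be served when the input ends. In that case, the server finishes with a shortest tour of the pending requests. It starts from $x_0$ or from the location of a request, and \opt visits all these points, so this adds at most $2\cdot\opt$.

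\subsection{Running Time}

Only \sweep requires solving a hard problem, and an approximation suffices. We use the following result of Goemans and Williamson~\cite{GW95}. Given a point $y$ and non-negative penalties on the points of a metric space, one can find in polynomial time a tour from $y$ whose {\em value}, its length plus the penalties of the unvisited points, is at most twice the minimum. We assume that we can compute when a set of requests accrues a given amount.

Consider \sweep$(R)$ at time $s$ with budget $L$. Let $\pi_t(v)$ be the amount accrued during $[s,t]$ by the requests of $R$ at $v$, capped at $19L$. The {\em checkpoints} are $s$ and the times at which some $\pi_t(v)$ first reaches a positive multiple of $L/n$. There are $O(n^2)$ of them. At each checkpoint $t$, compute an approximate tour for the penalties $\pi_t$; at $s$ its value is $0$. Set the alarm $\tau$ to the first checkpoint whose tour has value above $18L$, or to $\infty$ if there is none. Walk the tour of the last checkpoint before $\tau$.

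This tour has length at most $18L$. Its unvisited points have total penalty at most $18L$ at its checkpoint, so none is capped, and each accrues at most $L/n$ more by time $\tau$. Hence Lemma~\ref{lma:sweep}(i) holds with $18L$ and $19L$ in place of $8L$ and $L$. If $\tau<\infty$, every tour has value above $9L$ for $\pi_\tau$, which gives Lemma~\ref{lma:sweep}(ii) as stated. Only the constants in Lemma~\ref{lma:alg} change, and the ratio remains $O(\log n)$.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ACKPZ26}
S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang.
Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm.
arXiv:2608.04258, 2026.

\bibitem{AGGP}
Y.~Azar, A.~Ganesh, R.~Ge, and D.~Panigrahi.
Online service with delay.
In {\em STOC}, 2017. Also {\em ACM Trans. Algorithms}, 17(3), 2021. arXiv:1708.05611.

\bibitem{AT19}
Y.~Azar and N.~Touitou.
General framework for metric optimization problems with delay or with deadlines.
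In {\em FOCS}, 2019. arXiv:1904.07131.

\bibitem{AT20}
Y.~Azar and N.~Touitou.
Beyond tree embeddings -- a deterministic framework for network design with deadlines or delay.
In {\em FOCS}, 2020. arXiv:2004.07946.

\bibitem{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
{\em J. Algorithms}, 1(4):301--358, 1980.

\bibitem{BKS18}
M.~Bienkowski, A.~Kraska, and P.~Schmidt.
Online service with delay on a line.
In {\em SIROCCO}, 2018.

\bibitem{GW95}
M.~X. Goemans and D.~P. Williamson.
A general approximation technique for constrained forest problems.
{\em SIAM J. Comput.}, 24(2):296--317, 1995.

\bibitem{HS16}
D.~Hsu and S.~Sabato.
Loss minimization and parameter estimation with heavy tails.
{\em J. Mach. Learn. Res.}, 17, 2016. arXiv:1307.1827.

\bibitem{LRLT26}
T.~Lu, R.~Ren, S.~Liu, and K.~Tang.
Online service with per-batch maximum delays.
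arXiv:2608.18577, 2026.

\bibitem{NY83}
A.~S. Nemirovsky and D.~B. Yudin.
{\em Problem Complexity and Method Efficiency in Optimization}.
Wiley, 1983.

\bibitem{Tou23}
N.~Touitou.
Improved and deterministic online service with deadlines or delay.
In {\em STOC}, 2023. arXiv:2306.05744.

\bibitem{Tou25}
N.~Touitou.
Nearly-optimal algorithm for non-clairvoyant service with delay.
In {\em STACS}, pages 74:1--74:21, 2025.

\end{thebibliography}

\end{document}
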